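\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\H{\mathcal{H}}
\def\h{\mathrm{H}}
\def\Q{\mathcal{Q}}
\def\D{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title[Minkowski inequality in hyperbolic space]{A sharp Minkowski inequality for large closed hypersurfaces in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in hyperbolic space of any dimension, the Minkowski inequality of Brendle, Hung and Wang holds for every smooth bounded set whose perimeter is at least that of the Euclidean unit ball, provided the mean curvature is taken in absolute value. No convexity, star-shapedness or outward minimality is assumed. This follows from an inequality, valid for sets of all sizes, which accounts for the area hidden inside the outward minimizing hull.
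\end{abstract}

\maketitle

\section{Introduction}

Minkowski's inequality says that balls have the least total mean curvature among convex bodies of given perimeter. It is an old problem, in Euclidean as well as in hyperbolic space, whether convexity may be replaced by mean convexity. In $\R^3$ a positive answer was found very recently \cite{FM2, LL, LW}. In higher dimensions the known sharp inequalities require some further assumption on the shape of the set, such as star-shapedness or outward minimality.

In this paper we solve the problem for the weighted inequality in the hyperbolic space $\HH^{n+1}$, in every dimension, for all sets above an explicit size. For $n\geq3$ we do not settle the case of small sets. That case contains the Euclidean problem as a scaling limit, and the latter is open \cite{FM2}.

\subsection{A Minkowski inequality with hidden area}

Let $n\geq 2$, fix a point $o\in\HH^{n+1}$ and set $f=\cosh d(\cdot,o)$. By a \emph{smooth set} we mean a nonempty bounded open set with $C^\infty$ boundary, not necessarily connected. We write $P(\Omega)$ for the perimeter, $\h$ for the sum of the principal curvatures, positive on balls, and $\omega_n$ for the area of the unit sphere of $\R^{n+1}$. We define
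\[
\Q(\Omega):=\int_{\pa\Omega}f\,|\h|\,d\H^n-n(n+1)\int_\Omega f\,dx,
\qquad
\phi(A):=n\,\omega_n^{\frac1n}A^{\frac{n-1}{n}}.
\]
Brendle, Hung and Wang \cite{BHW} proved that
\begin{equation}\label{e.BHW}
\Q(\Omega)\geq\phi(P(\Omega))
\end{equation}
when $\Omega$ is star-shaped and strictly mean convex. Equality holds for balls centered at $o$.

Let $\Omega^*$ be the strictly outward minimizing hull of $\Omega$, that is, the largest set of least perimeter containing $\Omega$. We call $P(\Omega)-P(\Omega^*)\geq0$ the \emph{hidden area}. Our main estimate is the following.

\begin{theorem}\label{t.main}
Let $n\geq2$ and let $\Omega\subset\HH^{n+1}$ be a smooth set contained in a geodesic ball of radius $\rho$, with arbitrary center. Then
\begin{equation}\label{e.main}
\Q(\Omega)\geq\phi(P(\Omega^*))+\frac{n}{\tanh\rho}\big(P(\Omega)-P(\Omega^*)\big)+n^2\int_{\Omega^*\setminus\Omega}f\,dx.
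\end{equation}
\end{theorem}

The important feature of \eqref{e.main} is that the coefficient of the hidden area is always larger than $n$, however large or elongated the set may be. The hidden area can be arbitrarily large compared to $P(\Omega^*)$, even for mean convex sets, and it cannot enter \eqref{e.main} with a power higher than one; see Proposition \ref{p.example}.

We briefly recall the earlier work. In Euclidean space the Minkowski inequality was extended to star-shaped mean convex sets by Guan and Li \cite{GL}, and to outward minimizing sets by Huisken, using the weak inverse mean curvature flow of \cite{HI}. For general sets, Agostiniani, Fogagnolo and Mazzieri \cite{AFM} proved it with $P(\Omega^*)$ in place of $P(\Omega)$. In $\R^3$ the hull was removed independently by Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM2}, and Luo and Wei \cite{LW}. Three-dimensional hyperbolic and spherical inequalities have since appeared in \cite{H3}, and our interest is therefore in the case $n\geq3$.

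The result nearest to Theorem \ref{t.main} is due to Harvie \cite{Ha} for $n\leq6$, and was extended to all dimensions in \cite{ES}. It gives \eqref{e.main} without the hidden area term, and hence gives \eqref{e.BHW} only for outward minimizing sets. We use it as an ingredient.

From \cite{FM2, LW} we take the idea of estimating the hidden area by testing the first variations of $\Omega$ and $\Omega^*$ with the same conformal vector field. There the field is a dilation, whose size is the circumradius, and the circumradius is then controlled by Topping's mean width estimate \cite{To}. As explained in \cite{FM2}, this step has no analogue in higher dimensions, since long thin spikes carry almost no total mean curvature. We observe that in $\HH^{n+1}$ no such control is needed, because the conformal field is bounded by the weight $f$ itself. The price is that its divergence is not constant, so that the first variation compares \emph{weighted} areas. We return to the unweighted ones by using the minimality of the hull on each level of the weight. The resulting error is a volume integral, which is absorbed by the volume term of $\Q$.

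\subsection{Application I: sets of large perimeter}

Since $\phi$ is concave, the hidden area term in \eqref{e.main} compensates for the passage from $\Omega$ to $\Omega^*$ as soon as the set is large enough.

\begin{theorem}\label{t.large}
Let $n\geq2$ and let $\Omega\subset\HH^{n+1}$ be a smooth set. Assume that
\begin{equation}\label{e.size}
P(\Omega)\geq\omega_n\qquad\text{or}\qquad|\Omega|\geq|B_{r_n}|,\quad\text{where }\ \sinh r_n=\tfrac{n-1}{n}.
\end{equation}
Then
\begin{equation}\label{e.large}
\int_{\pa\Omega}f\,|\h|\,d\H^n-n(n+1)\int_\Omega f\,dx\geq n\,\omega_n^{\frac1n}P(\Omega)^{\frac{n-1}{n}},
\end{equation}
with equality if and only if $\Omega$ is a geodesic ball centered at $o$. Moreover, if $P(\Omega)=\omega_na^n$ with $a\geq1$, then
\begin{equation}\label{e.stab}
n\Big(1-\frac1a\Big)\big(P(\Omega)-P(\Omega^*)\big)+n^2\int_{\Omega^*\setminus\Omega}f\,dx\leq\Q(\Omega)-\phi(P(\Omega)).
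\end{equation}
\end{theorem}

In particular, the inequality of \cite{BHW} holds for every mean convex set satisfying \eqref{e.size}, whatever its topology. For each $A\geq\omega_n$, the centered ball is the unique minimizer of $\Q$ among all smooth sets of perimeter $A$. The threshold is modest: it is the perimeter of the ball of radius $\log(1+\sqrt2)<0.89$.

\subsection{Application II: the Gibbons--Penrose inequality}

Let us view $\HH^{n+1}$ as the unit hyperboloid in Minkowski space $\R^{n+1,1}$, with position vector $x$, and let $\nu$ be the outer unit normal of $\Omega$ in $\HH^{n+1}$. If $\h\geq0$, the vector $\h x-n\nu$ is the dual of the mean curvature vector of $\pa\Omega$ in $\R^{n+1,1}$. Its integral is the quantity which appears in the inequality proposed by Penrose and Gibbons for collapsing shells; see \cite{Gi, BW}. For hypersurfaces of the hyperboloid we obtain this inequality with no assumption on the shape.

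\begin{corollary}\label{c.GP}
Let $\Omega\subset\HH^{n+1}$ be a smooth set satisfying \eqref{e.size}. Then the vector
\[
\mathbf p:=\int_{\pa\Omega}\big(|\h|\,x-n\nu\big)\,d\H^n
\]
is future timelike and $\sqrt{-\langle\mathbf p,\mathbf p\rangle}\geq\phi(P(\Omega))$. Equality holds if and only if $\Omega$ is a geodesic ball.
\end{corollary}

The results of \cite{Ha, ES} also cover the inequality of de Lima and Gir\~ao \cite{LG}, in which the volume term is replaced by a power of the perimeter. We show in Proposition \ref{p.example} that this second inequality fails for large, disconnected, mean convex sets.

\section{Notation and Preliminaries}

We denote by $B_r(p)$ the open geodesic ball, by $|E|$ the volume, and by $P(E;U)$ the perimeter of $E$ in an open set $U$. The second fundamental form is $\mathrm A$ and its traceless part is $\mathrm A^\circ$. The tangential divergence along a hypersurface is $\mathrm{div}^T$.

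\subsection{Static potentials}

For $p\in\HH^{n+1}$ we set $f_p=\cosh d(\cdot,p)$, so that $f=f_o$. On the hyperboloid we have $f_p(x)=-\langle x,p\rangle$. These functions satisfy
\begin{equation}\label{e.static}
f_p\geq1,\qquad|\nabla f_p|=\sinh d(\cdot,p),\qquad\nabla^2f_p=f_p\,g_{\HH^{n+1}}.
\end{equation}
Thus $\mathrm{div}^T\nabla f_p=nf_p$ along any hypersurface, and for a smooth set
\begin{equation}\label{e.mink}
n\int_{\pa\Omega}f_p\,d\H^n=\int_{\pa\Omega}\h\,\pa_\nu f_p\,d\H^n,
\qquad
(n+1)\int_\Omega f_p\,dx=\int_{\pa\Omega}\pa_\nu f_p\,d\H^n.
\end{equation}
The average of $f$ over $\pa B_r(p)$ is $f(p)\cosh r$. Hence a direct computation gives
\begin{equation}\label{e.ball}
\Q(B_r(p))=f(p)\,\phi\big(P(B_r(p))\big).
\end{equation}

For the equality case we need Brendle's Heintze--Karcher inequality \cite{Br}: if $\Omega$ is a smooth set with connected boundary and $\h>0$, then
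\begin{equation}\label{e.HK}
n\int_{\pa\Omega}\frac f\h\,d\H^n\geq(n+1)\int_\Omega f\,dx.
\end{equation}

\subsection{The outward minimizing hull}

Let $\Omega$ be a smooth set. Intersecting with a geodesic ball does not increase the perimeter, and strictly decreases it unless the set is essentially contained in the ball. Therefore the problem
\begin{equation}\label{e.hull}
\min\big\{P(F):\ F\supset\Omega,\ F\text{ bounded}\big\}
\end{equation}
has solutions, and each of them lies in every ball containing $\Omega$. The hull $\Omega^*$ is the solution of maximal volume \cite{FM1}. We use its open representative and call $\Gamma:=\pa\Omega\cap\pa\Omega^*$ the contact set. The following facts are standard.

\begin{proposition}[{\cite[Theorem 1.3 and (1.15)]{HI}}]\label{p.reg}
There is a compact set $Z\subset\pa\Omega^*\setminus\overline\Omega$, of Hausdorff dimension at most $n-7$ and empty if $n\leq6$, such that $\pa\Omega^*\setminus Z$ is of class $C^{1,1}$. Outside $\overline\Omega$ the set $\Omega^*$ locally minimizes the perimeter, and $\pa\Omega^*\setminus(Z\cup\Gamma)$ is a smooth minimal hypersurface. On $\Gamma$ the outer normals of $\Omega$ and $\Omega^*$ agree, and their mean curvatures agree and are nonnegative almost everywhere.
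\end{proposition}

We can thus use the tangential divergence theorem near $\overline\Omega$ and stationarity away from it. By a partition of unity, every smooth vector field $X$ satisfies
\begin{equation}\label{e.firstvar}
\int_{\pa\Omega^*}\mathrm{div}^TX\,d\H^n=\int_\Gamma\h\,X\cdot\nu\,d\H^n,
\end{equation}
where $\h$ and $\nu$ are those of $\Omega$.

\section{Consequences of the Minkowski inequality for hulls \cite{Ha, ES}}

We state the known inequality in the weakest form that we need.

\begin{theorem}[\cite{Ha} for $2\leq n\leq6$, \cite{ES} for all $n\geq2$]\label{t.known}
If $U\subset\HH^{n+1}$ is a smooth set with connected boundary, then $\Q(U)\geq\phi(P(U^*))$.
\end{theorem}

The topological restriction is easily removed.

\begin{corollary}\label{c.known}
If $\Omega\subset U$ are smooth sets, then $\Q(U)\geq\phi(P(\Omega^*))$.
\end{corollary}

\begin{proof}
Add to $U$ the bounded components of its complement. This removes part of the boundary and enlarges the set, so it does not increase $\Q$. The components $U_1,\dots,U_N$ of the new set have connected boundaries. Since $\phi$ is increasing and subadditive,
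\[
\Q(U)\geq\sum_i\Q(U_i)\geq\phi\Big(\sum_iP(U_i^*)\Big)\geq\phi\Big(P\Big(\bigcup_iU_i^*\Big)\Big).
\]
The last union is a competitor in \eqref{e.hull}, which gives the claim.
\end{proof}

We next show that only the mean curvature on the contact set is needed. This leaves the rest of the boundary available to pay for the hidden area.

\begin{corollary}\label{c.contact}
For every smooth set $\Omega$,
\begin{equation}\label{e.contact}
\int_\Gamma f\,\h\,d\H^n-n(n+1)\int_{\Omega^*}f\,dx\geq\phi(P(\Omega^*)).
\end{equation}
\end{corollary}

\begin{proof}
Write $E=\Omega^*$. By Corollary \ref{c.known}, it suffices to find for each $\eps>0$ a smooth set $U\supset E$ with
\begin{equation}\label{e.approx}
\int_{\pa U}f\,|\h|\,d\H^n\leq\int_\Gamma f\,\h\,d\H^n+C\eps,
\end{equation}
where $C$ does not depend on $\eps$. We proceed in two steps.

\textbf{Step 1:} \emph{Smoothing near the contact set.}
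By Proposition \ref{p.reg}, $\Gamma$ has an open neighborhood $V$ in $\pa\Omega$ over which, in normal coordinates, $\pa E$ is the graph of a function $u\geq0$ of class $C^{1,1}$. This function is smooth outside $\Gamma$. Choose $\chi\in C_c^\infty(V;[0,1])$ equal to one near $\Gamma$, and smooth functions $v_j$ which converge to $u$ in $C^1\cap W^{2,1}$ on $\operatorname{spt}\chi$. The functions
\[
u_j:=u+\chi\,\big(v_j-u+\|v_j-u\|_{L^\infty(\operatorname{spt}\chi)}\big)
\]
are smooth, satisfy $u_j\geq u$, and converge to $u$ in $C^1\cap W^{2,1}$. The mean curvature of a graph is affine in the second derivatives, with coefficients depending continuously on the function and its gradient. Hence the mean curvatures converge in $L^1$.

Replacing $u$ by $u_j$ with $j$ large, we obtain a set $E_1\supset E$ which coincides with $E$ near $Z$, has smooth boundary outside $Z$, and satisfies
\[
\int_{\pa E_1\setminus Z}f\,|\h|\,d\H^n\leq\int_\Gamma f\,\h\,d\H^n+\eps.
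\]
If $Z$ is empty, we take $U=E_1$.

\textbf{Step 2:} \emph{Covering the singular set.}
Since $\H^{n-1}(Z)=0$, we can cover $Z$ by finitely many balls $B_{s_i}(z_i)$ with $z_i\in Z$, $s_i\leq1$ and $\sum_is_i^{n-1}\leq\eps$. We take them so small that each $B_{3s_i}(z_i)$ misses $\overline\Omega$ and the region where $E_1\neq E$. By local minimality, $P(E;B_{2s_i}(z_i))\leq Cs_i^n$.

Let $\zeta=\sum_i\zeta_i$, where $\zeta_i\in C_c^\infty(B_{2s_i}(z_i);[0,1])$ equals one on $B_{s_i}(z_i)$ and $s_i|\nabla\zeta_i|+s_i^2|\nabla^2\zeta_i|\leq C$. On a regular level set of $\zeta$ we have $|\nabla\zeta|\,|\h|\leq C|\nabla^2\zeta|$. The coarea formula therefore gives
\[
\int_0^1\bigg(\int_{\{\zeta=\tau\}}|\h|\,d\H^n+\H^{n-1}\big(\pa E\cap\{\zeta=\tau\}\big)\bigg)d\tau
\leq C\int|\nabla^2\zeta|\,dx+\int_{\pa E}|\nabla\zeta|\,d\H^n\leq C\eps.
\]
By Sard's theorem there is $\tau\in(0,1)$, regular both for $\zeta$ and for its restriction to $\pa E\setminus Z$, at which the integrand on the left is at most $C\eps$.

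The open set $\{\zeta>\tau\}$ contains $Z$. Thus the boundary of $E_1\cup\{\zeta>\tau\}$ consists of two smooth pieces, which meet transversally along the compact manifold $S=\pa E\cap\{\zeta=\tau\}$. We round off this concave edge from the outside, replacing the corner in each normal plane to $S$ by an arc of size $\sigma$ with monotone tangent direction. Each arc turns by less than $\pi$. The curvatures in the directions of $S$ remain bounded as $\sigma\to0$, and the modified strip has area $O(\sigma)$. Hence the rounding adds at most $\pi\H^{n-1}(S)+o(1)$ to the integral of $|\h|$. Since $f$ is bounded in the region considered, \eqref{e.approx} follows for small $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}

The main step is the following estimate of the hidden area.

\begin{proposition}\label{p.hidden}
For every smooth set $\Omega$ and every $p\in\HH^{n+1}$,
\begin{equation}\label{e.hidden}
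n\big(P(\Omega)-P(\Omega^*)\big)\leq\int_{\pa\Omega\setminus\Gamma}|\h|\,|\nabla f_p|\,d\H^n+n\int_{\Omega^*\setminus\Omega}|\nabla f_p|\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Write $E=\Omega^*$ and $g=f_p$.

\textbf{Step 1:} \emph{Comparison of the weighted areas.}
Apply \eqref{e.firstvar} with $X=\nabla g$ and subtract the result from the first identity in \eqref{e.mink}. The integrals over $\Gamma$ cancel, and we get
\begin{equation}\label{e.step1}
n\int_{\pa\Omega}g\,d\H^n-n\int_{\pa E}g\,d\H^n=\int_{\pa\Omega\setminus\Gamma}\h\,\pa_\nu g\,d\H^n\leq\int_{\pa\Omega\setminus\Gamma}|\h|\,|\nabla g|\,d\H^n.
\end{equation}

\textbf{Step 2:} \emph{Removal of the weight.}
For $\tau>1$ consider the set
\[
F_\tau:=\big(E\cap\{g<\tau\}\big)\cup\big(\Omega\cap\{g\geq\tau\}\big).
\]
It contains $\Omega$, so $P(E)\leq P(F_\tau)$ by \eqref{e.hull}. For almost every $\tau$ the sphere $\{g=\tau\}$ meets $\pa\Omega\cup\pa E$ in an $\H^n$-null set, and
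\[
P(F_\tau)=P(E;\{g<\tau\})+P(\Omega;\{g>\tau\})+\H^n\big((E\setminus\Omega)\cap\{g=\tau\}\big).
\]
Cancelling $P(E;\{g<\tau\})$, we find
\[
P(E;\{g>\tau\})\leq P(\Omega;\{g>\tau\})+\H^n\big((E\setminus\Omega)\cap\{g=\tau\}\big).
\]
We integrate over $\tau\in(1,\infty)$. Since $g\geq1$, the layer cake and coarea formulas give
\[
\int_{\pa E}(g-1)\,d\H^n\leq\int_{\pa\Omega}(g-1)\,d\H^n+\int_{E\setminus\Omega}|\nabla g|\,dx,
\]
that is,
\begin{equation}\label{e.step2}
P(\Omega)-P(E)\leq\int_{\pa\Omega}g\,d\H^n-\int_{\pa E}g\,d\H^n+\int_{E\setminus\Omega}|\nabla g|\,dx.
\end{equation}
Multiplying \eqref{e.step2} by $n$ and using \eqref{e.step1} proves the claim.
\end{proof}

The choice $p=o$ gives $|\nabla f_p|<f$ everywhere, which already yields \eqref{e.main} with $n$ in place of $n/\tanh\rho$. For the stated coefficient we adapt $p$ to the ball.

\begin{lemma}\label{l.center}
For every ball $B_\rho(c)$ there is $p\in\HH^{n+1}$ such that $|\nabla f_p|\leq(\tanh\rho)\,f$ on $\overline{B_\rho(c)}$.
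\end{lemma}

\begin{proof}
Use coordinates $x=(x_0,x_1,x')$ on the hyperboloid such that $o=(1,0,0)$ and $c=(\cosh\delta,\sinh\delta,0)$. Then $f=x_0$. Put $z=(z_1,z')=(x_1,x')/x_0$, so that $x_0^{-2}=1-|z|^2$, and set
\[
\alpha=\cosh^2\rho,\qquad D=\alpha+\sinh^2\delta,\qquad b=\frac{\sinh\delta\cosh\delta}{D}.
\]
A point of the closed ball satisfies $(\cosh\delta-z_1\sinh\delta)^2\leq\alpha(1-|z|^2)$. After completing the square, this reads
\begin{equation}\label{e.ellipsoid}
D(z_1-b)^2+\alpha|z'|^2\leq\frac{\alpha(\alpha-1)}{D}.
\end{equation}
Moreover,
\[
D^2(1-b^2)=\alpha^2+(2\alpha-1)\sinh^2\delta\geq\alpha^2.
\]
We may therefore define $p=(\cosh s,\sinh s,0)$ by $\tanh s=b$, and then $\cosh s\leq D/\alpha$. Since
\[
\sinh^2d(x,p)=(x_1\cosh s-x_0\sinh s)^2+|x'|^2,
\]
we obtain from $D\geq\alpha$ and \eqref{e.ellipsoid} that
\[
\frac{|\nabla f_p|^2}{f^2}=\cosh^2s\,(z_1-b)^2+|z'|^2\leq\frac{D}{\alpha^2}\Big(D(z_1-b)^2+\alpha|z'|^2\Big)\leq\frac{\alpha-1}{\alpha}=\tanh^2\rho.\qedhere
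\]
\end{proof}

The theorem now follows by splitting $\Q$ into three parts.

\begin{proof}[Proof of Theorem \ref{t.main}]
Since $\h\geq0$ almost everywhere on $\Gamma$, we have
\[
\begin{split}
\Q(\Omega)={}&\bigg(\int_\Gamma f\,\h\,d\H^n-n(n+1)\int_{\Omega^*}f\,dx\bigg)\\
&+\bigg(\int_{\pa\Omega\setminus\Gamma}f\,|\h|\,d\H^n+n\int_{\Omega^*\setminus\Omega}f\,dx\bigg)+n^2\int_{\Omega^*\setminus\Omega}f\,dx.
\end{split}
\]
The first bracket is at least $\phi(P(\Omega^*))$ by Corollary \ref{c.contact}. The hull lies in the same ball of radius $\rho$ as $\Omega$. Hence Proposition \ref{p.hidden}, applied with the point $p$ of Lemma \ref{l.center}, shows that the second bracket is at least $n\big(P(\Omega)-P(\Omega^*)\big)/\tanh\rho$.
\end{proof}

\section{Application to sets of large perimeter}

We denote the deficit by $\D(\Omega):=\Q(\Omega)-\phi(P(\Omega))$. We first prove the inequality under conditions slightly weaker than \eqref{e.size}. The extra room will be used in the equality case.

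\begin{proposition}\label{p.suff}
Let $\Omega$ be a smooth set contained in a ball of radius $\rho$. Write $P(\Omega)=\omega_na^n$ and $P(\Omega^*)=\omega_na_*^n$. Then
\begin{equation}\label{e.suff}
\D(\Omega)\geq\bigg(\frac{n}{\tanh\rho}-\min\Big\{\frac na,\frac{n-1}{a_*}\Big\}\bigg)\big(P(\Omega)-P(\Omega^*)\big)+n^2\int_{\Omega^*\setminus\Omega}f\,dx.
\end{equation}
In particular, $\D(\Omega)\geq n^2\int_{\Omega^*\setminus\Omega}f\,dx$ whenever $a\geq\tanh\rho$ or $a_*\geq\frac{n-1}{n}\tanh\rho$.
\end{proposition}

\begin{proof}
Let $A=P(\Omega)$ and $A_*=P(\Omega^*)\leq A$. As $\phi$ is concave and $\phi(0)=0$, we have both
\[
\phi(A)-\phi(A_*)\leq\frac{\phi(A)}{A}(A-A_*)=\frac na(A-A_*)
\]
and
\[
\phi(A)-\phi(A_*)\leq\phi'(A_*)(A-A_*)=\frac{n-1}{a_*}(A-A_*).
\]
It remains to insert these bounds in \eqref{e.main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.large}]
If $P(\Omega)\geq\omega_n$, then $a\geq1$. If $|\Omega|\geq|B_{r_n}|$, the isoperimetric inequality applied to $\Omega^*$ gives $a_*\geq\frac{n-1}{n}$. Since $\tanh\rho<1$, both \eqref{e.large} and \eqref{e.stab} follow from Proposition \ref{p.suff}. Centered balls give equality by \eqref{e.ball}. We now assume $\D(\Omega)=0$ and prove that $\Omega$ is a centered ball.

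\textbf{Step 1:} \emph{$\Omega$ is a local minimizer of $\D$.}
Proposition \ref{p.suff} gives $|\Omega^*\setminus\Omega|=0$, so $\Omega^*=\Omega$. Hence $\h\geq0$, and $a_*=a\geq\frac{n-1}{n}$ under either assumption in \eqref{e.size}. The complement of $\Omega$ has no bounded component, since filling one would lower the perimeter. Thus each component of $\Omega$ has connected boundary.

Let $\Omega_s$ be a smooth deformation of $\Omega$. For small $s$, all the sets $\Omega_s$ and their hulls lie in a fixed ball of some radius $\rho$. Every $L^1$ limit of the hulls $\Omega_s^*$ as $s\to0$ contains $\Omega$. By compactness and lower semicontinuity,
\[
\liminf_{s\to0}P(\Omega_s^*)\geq P(\Omega^*)\geq\omega_n\Big(\frac{n-1}{n}\Big)^n.
\]
Because $\tanh\rho<1$, Proposition \ref{p.suff} yields $\D(\Omega_s)\geq0=\D(\Omega)$ for small $|s|$.

\textbf{Step 2:} \emph{The mean curvature is positive.}
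Take a deformation whose normal speed $w$ is compactly supported in $\{\h>0\}$, so that the absolute value in $\Q$ plays no role. The variation of $\h$ is $-\Delta_{\pa\Omega}w-(|\mathrm A|^2-n)w$, and \eqref{e.static} gives $\Delta_{\pa\Omega}f=nf-\h\,\pa_\nu f$. Therefore the condition $\frac{d}{ds}\D(\Omega_s)|_{s=0}=0$ becomes the Euler--Lagrange equation
\begin{equation}\label{e.EL}
f\big(\h^2-|\mathrm A|^2\big)+2\h\,\pa_\nu f-n(n+1)f=\phi'(P(\Omega))\,\h\qquad\text{on }\{\h>0\}.
\end{equation}
It implies
\[
n(n+1)\leq\h\,\big(f\h+2|\nabla f|\big)\qquad\text{on }\{\h>0\},
\]
so $\h$ is bounded away from zero on this set. Consequently $\{\h>0\}$ is both open and closed in $\pa\Omega$. It meets every component of $\pa\Omega$, because $\h\neq0$ at the point of the component farthest from $o$. Thus $\h>0$ everywhere.

\textbf{Step 3:} \emph{Conclusion.}
We use the computation behind the monotonicity formula of \cite{BHW}. Divide \eqref{e.EL} by $\h$ and integrate over $\pa\Omega$. We use the identities
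\[
\h^2-|\mathrm A|^2=\tfrac{n-1}{n}\h^2-|\mathrm A^\circ|^2,\qquad A\,\phi'(A)=\tfrac{n-1}{n}\phi(A),
\]
together with \eqref{e.mink}, and we apply \eqref{e.HK} to each component. This gives
\[
\begin{split}
\frac{n-1}{n}\,\phi(P(\Omega))&=\int_{\pa\Omega}f\,\Big(\frac{n-1}{n}\h-\frac{|\mathrm A^\circ|^2}{\h}-\frac{n(n+1)}{\h}\Big)d\H^n+2(n+1)\int_\Omega f\,dx\\
&\leq\frac{n-1}{n}\,\Q(\Omega)-\int_{\pa\Omega}f\,\frac{|\mathrm A^\circ|^2}{\h}\,d\H^n.
\end{split}
\]
Since $\D(\Omega)=0$, the boundary is totally umbilical, and so $\Omega$ is a finite disjoint union of geodesic balls. By \eqref{e.ball} and the strict subadditivity of $\phi$, there is only one ball and its center is $o$.
\end{proof}

\begin{remark}
Suppose that \eqref{e.large} held without \eqref{e.size}. Applying it to $\exp_o(\eps U)$ and letting $\eps\to0$ would give $\int_{\pa U}|\h|\,d\H^n\geq\phi(P(U))$ for every smooth set $U\subset\R^{n+1}$. For $n\geq3$ this is the open Euclidean problem mentioned in the Introduction.
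\end{remark}

\section{The Gibbons--Penrose and the de Lima--Gir\~ao inequalities}

The assumption \eqref{e.size} does not involve the point $o$, which we may therefore choose freely.

\begin{proof}[Proof of Corollary \ref{c.GP}]
We have $f=-\langle x,o\rangle$ and $\pa_\nu f=-\langle\nu,o\rangle$. By the second identity in \eqref{e.mink}, $\Q(\Omega)=-\langle\mathbf p,o\rangle$. Theorem \ref{t.large} then gives
\[
-\langle\mathbf p,o\rangle\geq\phi(P(\Omega))>0\qquad\text{for every }o\in\HH^{n+1}.
\]
A linear function with positive infimum on the hyperboloid is given by a future timelike vector. The infimum equals $\sqrt{-\langle\mathbf p,\mathbf p\rangle}$ and is attained at the point $o$ parallel to $\mathbf p$. The inequality and its equality case follow from Theorem \ref{t.large} with this choice of $o$.
\end{proof}

We finish with the inequality of de Lima and Gir\~ao \cite{LG},
\begin{equation}\label{e.LG}
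\int_{\pa\Omega}f\,\h\,d\H^n\geq n\,\omega_n\big(a^{n-1}+a^{n+1}\big),\qquad P(\Omega)=\omega_na^n,
\end{equation}
which holds for outward minimizing domains by \cite{Ha, ES}. Unlike \eqref{e.BHW}, it does not extend to large mean convex sets.

\begin{proposition}\label{p.example}
There are a constant $C=C(n)$ and smooth mean convex sets $\Omega_m\subset B_3(o)$, $m\in\mathbb N$, such that
\[
P(\Omega_m)\geq\frac mC,\qquad P(\Omega_m^*)\leq C,\qquad\int_{\pa\Omega_m}f\,\h\,d\H^n\leq Cm.
\]
In particular, \eqref{e.LG} fails for large $m$, and the hidden area in \eqref{e.main} cannot be raised to a power greater than one.
\end{proposition}

\begin{proof}
Choose $m$ distinct points on a geodesic segment of length one issuing from $o$. Let $D_1,\dots,D_m$ be the closed totally geodesic $n$-dimensional unit discs centered at these points and orthogonal to the segment. They are pairwise disjoint, so they are contained in smooth convex sets $K_j\subset B_3(o)$ with disjoint closures. For instance, one may take thin ellipsoids in the Klein model. Let $\Omega_m=\bigcup_jK_j$.

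The nearest point projection onto $D_j$ is $1$-Lipschitz and maps $\pa K_j$ onto $D_j$. Hence $P(K_j)\geq\H^n(D_j)$, which gives the first bound. The second follows from $P(\Omega_m^*)\leq P(B_3(o))$.

For the third, note that the outer parallel set of $K_j$ at distance one is convex and contained in $B_4(o)$, so its perimeter is at most $P(B_4(o))$. If $\kappa_i\geq0$ are the principal curvatures of $K_j$, this gives
\[
\sinh 1\int_{\pa K_j}\h\,d\H^n\leq\int_{\pa K_j}\prod_{i=1}^n\big(\cosh1+\kappa_i\sinh1\big)\,d\H^n\leq P(B_4(o)).
\]
We sum over $j$ and use $f\leq\cosh3$.

Finally, the right hand side of \eqref{e.LG} grows at least like $m^{\frac{n+1}{n}}$. The hidden area of $\Omega_m$ grows at least linearly in $m$, while $\Q(\Omega_m)\leq Cm$. This proves the last two assertions.
\end{proof}

\end{document}
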